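\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Setting}[Theorem]{Setting}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\calF}{\mathcal F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bb}{\mathbf b}
\newcommand{\ah}{\widehat\alpha}
\newcommand{\ideal}[1]{\langle #1\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
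\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Fold product ideals]{Symbolic powers of fold product ideals, with and without genericness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study ideals generated by $a$-fold products of forms with arbitrary multiplicities. For generic forms of arbitrary degrees, we show that the symbolic powers are sequentially Cohen--Macaulay, and we prove a Harbourne--Huneke type containment and a Demailly-like bound with sharp constants. For linear forms, the containment in ordinary powers and the Demailly-like bound hold with the same constants and without any genericness. Examples show that the other assertions do not extend to all linear forms.
\end{abstract}

\maketitle

\section{Introduction}

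A \emph{star configuration} is the union of the codimension $c$ intersections of a family of hypersurfaces that meet properly. Its symbolic powers are Cohen--Macaulay \cite{GHM,GHMN} and satisfy strong containments \cite{BGHN}. This paper examines what remains true when the hypersurfaces carry arbitrary multiplicities, or do not meet properly.

Let $R=\KK[x_0,\dots,x_n]$ over an arbitrary field, with graded maximal ideal $\fm$. Take forms $\calF=\{f_1,\dots,f_s\}$ of positive degrees and positive integers $\bb=(b_1,\dots,b_s)$, and put $N=\sum_i b_i$. For $1\le a\le N$, the \emph{$a$-fold product ideal} is
\[
I=I_a(f_1^{b_1}\cdots f_s^{b_s})=\ideal{f_1^{u_1}\cdots f_s^{u_s}: 0\le u_i\le b_i,\ \textstyle\sum_i u_i=a}.
\]
We call $\calF$ \emph{$c$-generic} if each subset with at most $c+1$ elements is a regular sequence. Symbolic powers are taken over all associated primes:
\[
I^{(m)}=\bigcap_{\fp\in\Ass(R/I)}(I^mR_\fp\cap R).
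\]
We write $\alpha$ for the initial degree, and $\ah(I)=\lim_j\alpha(I^{(j)})/j=\inf_j\alpha(I^{(j)})/j$ for the Waldschmidt constant. The following numbers are used throughout. Set
\[
h=N-a+1,\qquad w=N-s+1,
\]
and for positive integers $k,\ell,m$ set
\begin{equation}\label{eq:not}
r=\ell(h+m-1)-h+k,\quad \sigma=(\ell-1)(h-1)+k-1,\quad \tau=\sigma w+(s-h)\Big\lfloor\frac{k-1}{h}\Big\rfloor.
\end{equation}

Lin and Shen \cite[Theorem 1.1]{LS} treated $h$-generic forms with a common degree $d$ and a common multiplicity $b$, for $h<s$ and $h\le n$. They proved that every $I^{(m)}$ is sequentially Cohen--Macaulay, that
\[
I^{(r)}\subseteq\fm^{d\sigma((b-1)h+1)}(I^{(m)})^\ell,
\]
and that $\ah(I)\ge(\alpha(I^{(m)})+h-1)/(m+h-1)$. For $b=1$, the last two statements go back to \cite{BGHN}. The cases $k=h$ and $k=1$ of the containment are modeled on conjectures of Harbourne and Huneke \cite{HaHu}.

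Less is known without genericness. For linear forms, Burity, Toh\v{a}neanu and Xie \cite{BTX} found a primary decomposition of $I$ and proposed the study of its symbolic powers. Toh\v{a}neanu and Xie \cite[Corollary 3.4]{TX} proved $I^{(2\ell-1)}\subseteq\fm^{\ell-1}I^\ell$ and $I^{(2\ell)}\subseteq\fm^\ell I^\ell$ for reduced line arrangements in $\mathbb P^2$ with $a=N-1$, in characteristic zero. More recently, H\`a and Sivakumar \cite{HS} proved Demailly's conjecture for all finite sets of points; see also \cite{DH,PS}. Bisui, H\`a and Mahato \cite[Theorem 1.5]{BHM} obtained $I^{(\ell(h+m-1))}\subseteq\fm^\ell(I^{(m)})^\ell$ for homogeneous radical ideals of big height $h\ge2$ in characteristic zero. Fold product ideals, however, are usually not radical and often have embedded primes.

Our first theorem allows arbitrary multiplicities and degrees, and gives the optimal constants.

\begin{Theorem}\label{thm:A}
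Suppose that $h\le s$ and that $\calF$ is $h$-generic, and let $d=\min_i\deg f_i$. Then $I$ has big height $h$, and the following hold for all $k,\ell,m\ge1$.
\begin{enumerate}
\item[(a)] The ideal $I^{(m)}$ is sequentially Cohen--Macaulay.
\item[(b)] We have $I^{(r)}\subseteq\fm^{d\tau}(I^{(m)})^\ell$.
\item[(c)] We have $\displaystyle \ah(I)\ge\frac{\alpha(I^{(m)})+d(h-1)w}{m+h-1}$.
\end{enumerate}
If all the forms have degree $d$ and $m\equiv1\pmod h$, then the exponent $d\tau$ cannot be increased for any $k$ and $\ell$, and \textup{(c)} is an equality.
\end{Theorem}

In the uniform case $w=(b-1)s+1$, so the factor $(b-1)h+1$ of \cite{LS} is replaced by the larger factor $(b-1)s+1$. Part (a) holds in the remaining range of $a$ as well; see Remark~\ref{rem:range}.

Our second theorem has no genericness assumption.

\begin{Theorem}\label{thm:B}
Suppose that $f_1,\dots,f_s$ are pairwise non-proportional linear forms whose span has dimension at least $h$. Then $I$ has big height $h$, and the following hold for all $k,\ell,m\ge1$.
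\begin{enumerate}
\item[(a)] We have $I^{(\ell h-h+k)}\subseteq\fm^{\tau}I^\ell$. In particular,
\[
I^{(\ell h-h+1)}\subseteq\fm^{(\ell-1)(h-1)}I^\ell\qquad\text{and}\qquad I^{(\ell h)}\subseteq\fm^{\ell(h-1)}I^\ell.
\]
\item[(b)] We have $\alpha(I^{(m)})\le(m-1)\ah(I)+a$ and $\displaystyle \ah(I)\ge\frac{\alpha(I^{(m)})+(h-1)w}{m+h-1}$.
\item[(c)] If all $b_i\ge2$, then $I^{(r)}\subseteq\fm^\sigma(I^{(m)})^\ell$ whenever $\ell\ge2$ or $k\ge h$.
\end{enumerate}
\end{Theorem}

The condition on the span only excludes cases in which $I^{(m)}=I^m$ for all $m$. One might hope that the whole of Theorem~\ref{thm:A} holds for arbitrary linear forms, but this is false. Example~\ref{ex:SCM} contradicts its part (a). Example~\ref{ex:decagon} is an arrangement of $18$ lines with $h=2$ and $I^{(7)}\not\subseteq(I^{(3)})^2$, which contradicts its part (b) even without the power of $\fm$. A case that we could not decide is stated as Question~\ref{ques}.

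\section{Truncated fold product ideals}

We begin with a family of ideals that will contain the symbolic powers of $I$. Put $e=h-1=N-a$, and note that $a=w+s-h$. For $\beta\in\ZZ^s$ and $S\subseteq[s]=\{1,\dots,s\}$, write $\beta(S)=\sum_{i\in S}\beta_i$ and $|\beta|=\beta([s])$. Let $\ideal{f_S}=\ideal{f_i:i\in S}$ and $t_+=\max(t,0)$, and let $\epsilon_1=(1,0,\dots,0)$. A non-positive power of any ideal is the unit ideal.

\subsection{Definition and a prime filtration}

\begin{Definition}
For $\beta\in\ZZ_{\ge0}^s$, $E\in\ZZ$ and $c\ge0$, let
\[
I_\calF(\beta,E)=\ideal{f^{\beta-y}:0\le y\le\beta,\ |y|\le E},\qquad
J_{c,\calF}(\beta,E)=\bigcap_{|S|\le c}\ideal{f_S}^{\beta(S)-E}.
\]
The set $S=\varnothing$ is included, so both ideals are zero when $E<0$. We drop the subscript $\calF$ when the forms are the variables of $T=\KK[z_1,\dots,z_s]$.
\end{Definition}

Thus $I=I_\calF(\bb,e)$. In $T$, the monomial $z^u$ lies in $J_c(\beta,E)$ if and only if any $c$ or fewer of the numbers $(\beta_i-u_i)_+$ have sum at most $E$. In particular $J_s(\beta,E)=I(\beta,E)$.

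For $E\ge0$ we have the known identity (see \cite{BTX,LS0})
\begin{equation}\label{eq:power}
I_\calF(\beta,E)^\ell=I_\calF(\ell\beta,\ell E).
\end{equation}
For the nontrivial inclusion, take $y\le\ell\beta$ with $|y|\le\ell E$. List each index $i$ exactly $y_i$ times in a row, and deal this list cyclically into $\ell$ piles. Each pile has at most $E$ entries and at most $\beta_i$ copies of $i$.

The next result replaces the polarization argument of \cite{LS}. For the relation between prime filtrations and the sequentially Cohen--Macaulay property in general, see \cite{HP}.

\begin{Proposition}\label{prop:filt}
The module $T/J_c(\beta,E)$ has a finite filtration whose factors have the form $T/\ideal{z_S}$ with $|S|\le c$, up to shifts.
\end{Proposition}

\begin{proof}
We use induction on $|\beta|$, for all $s,c,E$ at once. Let $J=J_c(\beta,E)$. If $E<0$, then $J=0=\ideal{z_\varnothing}$. If $E\ge0$ and either $c=0$ or $\beta=0$, then $J=T$. In the remaining case, renumber so that $\beta_1=\max_i\beta_i>0$, and put $\beta'=(\beta_2,\dots,\beta_s)$. We claim that
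\[
J:z_1=J_c(\beta-\epsilon_1,E),\qquad J+\ideal{z_1}=J_{c-1}(\beta',E-\beta_1)T+\ideal{z_1}.
\]
The first equality is immediate. For the second, let $u_1=0$. The conditions $u(S)\ge\beta(S)-E$ with $1\in S$ and $|S|\le c$ define $J_{c-1}(\beta',E-\beta_1)$. They imply the conditions for the other nonempty sets $S$, since $\beta_i-u_i\le\beta_1$ allows us to exchange any $i\in S$ for $1$. Now apply the induction hypothesis to both ends of
\[
0\to (T/(J:z_1))(-1)\to T/J\to T/(J+\ideal{z_1})\to0. \qedhere
\]
\end{proof}

\subsection{A decomposition as a sum}

For integers $j\ge1$ and $0\le c\le je/h$, put
\[
L_{j,c}=I\big(j\bb-(c,\dots,c),\ je-hc\big)\subseteq T.
\]
When $h\le s$, this ideal is generated in the single degree $ja-(s-h)c$.

\begin{Lemma}\label{lem:sum}
If $h\le s$, then $J_h(j\bb,je)=\sum_{0\le c\le je/h}L_{j,c}$. Its initial degree is
\[
A(j):=ja-(s-h)\floor{je/h}=jw+(s-h)\ceil{j/h}.
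\]
\end{Lemma}

\begin{proof}
Given $z^u$, put $y_i=(jb_i-u_i)_+$. Then $z^u\in L_{j,c}$ if and only if $hc+\sum_i(y_i-c)_+\le je$. The left side is at least the sum of the $h$ largest entries of $y$, with equality when $c$ is the $h$-th largest entry. This proves the decomposition. The formula follows because $\floor{je/h}=j-\ceil{j/h}$.
\end{proof}

\section{Sequentially Cohen--Macaulay property of fold product ideals}

Recall that an ideal $K$ is \emph{sequentially Cohen--Macaulay} if $R/K$ has a finite graded filtration whose factors are Cohen--Macaulay of strictly increasing dimensions. As in \cite{GHMN,LS}, we pass from variables to forms by the map $\varphi\colon T\to R$, $z_i\mapsto f_i$. For a prime $\fp$, let $S(\fp)=\{i:f_i\in\fp\}$.

\subsection{Specialization}

\begin{Proposition}\label{prop:spec}
Suppose that $\calF$ is $c$-generic. Then $J_{c,\calF}(\beta,E)=\varphi(J_c(\beta,E))R$ and $\pd R/J_{c,\calF}(\beta,E)\le c$. Moreover,
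\begin{equation}\label{eq:local}
I_\calF(\beta,E)R_\fp=J_{c,\calF}(\beta,E)R_\fp\qquad\text{for all primes $\fp$ with }\Ht\fp\le c.
\end{equation}
\end{Proposition}

\begin{proof}
Let $K=\varphi(J_c(\beta,E))R$. For $|S|\le c$, the Koszul complex gives $\Tor_i^T(T/\ideal{z_S},R)=0$ for $i>0$. So the filtration of Proposition~\ref{prop:filt} induces a filtration of $R/K$ with factors $R/\ideal{f_S}$, $|S|\le c$. Hence $\pd R/K\le c$, and the associated primes of $R/K$ have height at most $c$.

Let $\Ht\fp\le c$ and $S=S(\fp)$. Genericness gives $|S|\le c$. After inverting the $z_i$ with $i\notin S$, both $I(\beta,E)$ and $J_c(\beta,E)$ become the extension of $\bigcap_{S'\subseteq S}\ideal{z_{S'}}^{\beta(S')-E}$. The map $\KK[z_i:i\in S]\to R$ is flat, so it preserves this intersection. Therefore $I_\calF(\beta,E)$, $K$ and $J_{c,\calF}(\beta,E)$ agree at $\fp$. Since $K\subseteq J_{c,\calF}(\beta,E)$, with equality at each associated prime of $R/K$, these two ideals are equal.
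\end{proof}

\subsection{Symbolic powers}

In the monomial case, the associated primes below were determined by Vladoiu \cite[Proposition 3.1]{V}. For uniform multiplicities, the formula for $I^{(m)}$ is in \cite{LS0}.

\begin{Proposition}\label{prop:symb}
Suppose that $\calF$ is $h$-generic. Then $\Ass(R/I)$ consists of the minimal primes of the ideals $\ideal{f_S}$ with $|S|\le h\le\bb(S)$, and $I^{(m)}=J_{h,\calF}(m\bb,me)$. In particular, the big height is $h$ when $h\le s$.
\end{Proposition}

\begin{proof}
If any $h$ or fewer entries of a non-negative integer vector have sum at most $h-1$, then so does the whole vector. Hence $J_h(\bb,e)=I(\bb,e)$, and Proposition~\ref{prop:spec} gives $I=J_{h,\calF}(\bb,e)$. Powers of complete intersections are unmixed. So every associated prime of $J_{h,\calF}(m\bb,me)$, and in particular of $I$, is on the stated list.

Conversely, let $\fp$ be minimal over $\ideal{f_S}$, where $|S|\le h\le\bb(S)$. Then $S(\fp)=S$ by genericness. Choose integers $1\le y_i\le b_i$, for $i\in S$, with sum $h$. In $\KK[z_i:i\in S]$, the colon of $I(\bb|_S,e)$ by $\prod_{i\in S}z_i^{b_i-y_i}$ is $\ideal{z_S}$. By flatness, $IR_\fp:\prod_{i\in S}f_i^{b_i-y_i}=\ideal{f_S}R_\fp$. So $\fp\in\Ass(R/I)$.

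By \eqref{eq:power} and \eqref{eq:local}, the ideals $I^m$ and $J_{h,\calF}(m\bb,me)$ agree at each listed prime. The latter ideal has no other associated primes, so it equals $I^{(m)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(a)}]
Put $K_c=J_{c,\calF}(m\bb,me)$, so that $R=K_0\supseteq K_1\supseteq\dots\supseteq K_h=I^{(m)}$. Proposition~\ref{prop:spec} and the exact sequence
\[
0\to K_{c-1}/K_c\to R/K_c\to R/K_{c-1}\to0
\]
give $\pd K_{c-1}/K_c\le c$. This module is annihilated by a product of powers of the ideals $\ideal{f_S}$ with $|S|=c$, so it has codimension at least $c$. It is therefore zero or Cohen--Macaulay of codimension $c$. The modules $K_c/K_h$ form the required filtration.
\end{proof}

\begin{Remark}\label{rem:range}
The conclusion holds for every $a$, provided that $\calF$ is $\min(h,n)$-generic. Indeed, the proof did not use $h\le s$, so only the case $h>n$ remains. There Proposition~\ref{prop:spec} shows that the saturation of $I^m$ is $J_{n,\calF}(m\bb,me)$. The proof above applies to this ideal, so both $I^m$ and its saturation are sequentially Cohen--Macaulay. By the colon computation in Proposition~\ref{prop:symb}, every associated prime of the saturation is associated to $I$. Hence $I^{(m)}$ is one of these two ideals.
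\end{Remark}

\section{Harbourne--Huneke containment problem for generic forms}

In this section $h\le s$. We keep the notation \eqref{eq:not} and put $\kappa=\floor{(k-1)/h}$. Then
\begin{equation}\label{eq:num}
r=\ell m+\sigma,\qquad \sigma\ge(\ell-1)e+h\kappa,\qquad \tau=\sigma a-(s-h)(\sigma-\kappa).
\end{equation}
If $m\equiv1\pmod h$, then $\ceil{r/h}=\ell\ceil{m/h}+\kappa$, and therefore
\begin{equation}\label{eq:gap}
A(r)-\ell A(m)=\tau.
\end{equation}
We first compare the summands in Lemma~\ref{lem:sum}.

\begin{Lemma}\label{lem:compare}
For each integer $0\le c\le re/h$ there is an integer $0\le c'\le me/h$ such that $L_{r,c}\subseteq\ideal{z_1,\dots,z_s}^\tau L_{m,c'}^\ell$.
\end{Lemma}

\begin{proof}
Let $c'$ be the least non-negative integer for which $x:=c-\ell c'$ is at most $\sigma-\kappa$. If $c'>0$, then $\sigma-x\le\kappa+\ell-1$. In that case \eqref{eq:num} gives
\[
\ell hc'=hc-hx\le re-h\sigma+h(\kappa+\ell-1)=\ell me-\sigma+h(\kappa+\ell-1)\le\ell me+\ell-1.
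\]
So $hc'\le me$ in all cases.

For a nonempty set $S$, put $\mu=\bb(S)-e$ and $j=h-|S|$. Then $j\le e$ and $\mu\ge1-j$. A monomial $z^u\in L_{r,c}$ satisfies $u(S)\ge r\mu+cj$. By \eqref{eq:power}, it lies in $L_{m,c'}^\ell$ as soon as $u(S)\ge\ell m\mu+\ell c'j$ for every such $S$. The first bound minus the second is
\[
\sigma\mu+xj\ \ge\ \sigma-(\sigma-x)j.
\]
We distinguish three cases.
\begin{enumerate}
\item[(i)] If $j\le0$, the difference is non-negative because $x\le\sigma$.
\item[(ii)] If $j>0$ and $c'>0$, it is at least $\sigma-(\kappa+\ell-1)e\ge0$.
\item[(iii)] If $j>0$ and $c'=0$, then either $\mu\le0$ and the second bound holds trivially, or the difference is $\sigma\mu+cj\ge0$.
\end{enumerate}
Thus $L_{r,c}\subseteq L_{m,c'}^\ell$. Each of these ideals is generated in a single degree, and the degrees differ by $\sigma a-(s-h)x\ge\tau$.
\end{proof}

\begin{proof}[Proof of the rest of Theorem~\ref{thm:A}]
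By Propositions~\ref{prop:spec} and~\ref{prop:symb}, we have $I^{(j)}=\varphi(J_h(j\bb,je))R$ for all $j$. Lemmas~\ref{lem:sum} and~\ref{lem:compare} now give
\[
I^{(r)}\subseteq\ideal{f_1,\dots,f_s}^\tau(I^{(m)})^\ell\subseteq\fm^{d\tau}(I^{(m)})^\ell,
\]
which is (b). For $k=h$ we have $\tau=\ell ew$, so $\alpha(I^{(\ell(m+e))})\ge\ell(\alpha(I^{(m)})+dew)$. Dividing by $\ell(m+e)$ and letting $\ell\to\infty$ proves (c).

If all forms have degree $d$, then $\alpha(I^{(j)})=dA(j)$. For $m\equiv1\pmod h$, equation \eqref{eq:gap} shows that $I^{(r)}$ and $\fm^{d\tau}(I^{(m)})^\ell$ have the same initial degree. This proves both sharpness statements.
\end{proof}

\section{Fold products of arbitrary linear forms}

\begin{Setting}
From now on, $f_1,\dots,f_s$ are pairwise non-proportional linear forms. A \emph{flat} is a prime $\fp$ generated by a nonempty subset of $\calF$. We write $\ord_\fp$ for the $\fp$-adic valuation, $\beta(\fp)$ for $\beta(S(\fp))$, and $\mu_\fp=\bb(\fp)-e$. Let $Q=f_1^{b_1}\cdots f_s^{b_s}$.
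\end{Setting}

When we reduce modulo $f_1$, the images of $f_2,\dots,f_s$ are nonzero. We merge those that become proportional and add their multiplicities. The flats of the resulting family are the images of the flats that properly contain $\ideal{f_1}$.

\subsection{Containment in ordinary powers}

The first lemma is due to Burity, Toh\v{a}neanu and Xie \cite[Theorem 2.2]{BTX}. We include a proof because they work in characteristic zero.

\begin{Lemma}\label{lem:BTX}
For $E\ge0$, we have $I_\calF(\beta,E)=\bigcap_\fp\fp^{\beta(\fp)-E}$, where $\fp$ runs over all flats.
\end{Lemma}

\begin{proof}
The inclusion $\subseteq$ is clear. For the converse we use induction on $|\beta|$, the case $\beta=0$ being trivial. Say $\beta_1>0$, and let $g$ lie in the intersection. If $\beta_1>E$, then $f_1$ divides $g$. Otherwise, apply the induction hypothesis modulo $f_1$, with $E-\beta_1$ in place of $E$. It shows that $g$ is congruent modulo $f_1$ to an element of $I_\calF(\beta,E)$. So in both cases we may assume that $g=f_1g'$. Then $g'\in I_\calF(\beta-\epsilon_1,E)$ by induction, and hence $g\in I_\calF(\beta,E)$.
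\end{proof}

The key step is the following estimate, in which $h$ may be any positive integer. For line arrangements and $h=2$, it recovers the bounds in \cite[Proposition 3.2]{TX}.

\begin{Lemma}\label{lem:pole}
Let $E\ge0$ be an integer, and let $g\ne0$ be a homogeneous element of $R[1/f_1\cdots f_s]$. If $\ord_\fp g\ge-E$ for all flats of height at most $h$, then
\[
\deg g\ge-E-(s-h)_+\floor{E/h}.
\]
\end{Lemma}

\begin{proof}
We use induction on $s$, for all $h$ and $E$. The case $s=0$ is trivial. If $1\le s\le h$, the flat $\fp=\ideal{\calF}$ has height at most $h$, and $\deg g\ge\ord_\fp g\ge-E$. So let $s>h$. Put $c=\floor{E/h}$ and $y=-\ord_{\ideal{f_1}}g$, and note that $y\le E$.

Suppose first that $y\le c$. Then $f_1^cg$ has no pole along $f_1$, and it satisfies the hypothesis for $f_2,\dots,f_s$. By induction, $\deg g+c\ge-E-(s-1-h)c$, as required.

Suppose next that $y>c$, which forces $h\ge2$. Let $\bar g\ne0$ be the reduction of $f_1^yg$ modulo $f_1$. Consider a flat $\fp\supsetneq\ideal{f_1}$ of height at most $h$. Reduction does not change the order along $\fp$ of any of $f_2,\dots,f_s$, and it cannot lower the order of a polynomial. Hence $\ord_{\bar\fp}\bar g\ge-(E-y)$. Since $E<h(c+1)$ and $y\ge c+1$, we have $\floor{(E-y)/(h-1)}\le c$. The induction hypothesis, for at most $s-1$ forms and with $h-1$ in place of $h$, gives
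\[
\deg g+y=\deg\bar g\ge-(E-y)-(s-h)c. \qedhere
\]
\end{proof}

\begin{Corollary}\label{cor:ord}
Let $G_j=\bigcap_{\Ht\fp\le h}\fp^{j\mu_\fp}$, the intersection being over flats. For every nonzero $g\in G_j$ and every flat $\fq$,
\[
\ord_\fq g\ge j\mu_\fq-(|S(\fq)|-h)_+\,(j-\ceil{j/h}).
\]
In particular, $\alpha(G_j)\ge A(j)$ when $h\le s$.
\end{Corollary}

\begin{proof}
Choose coordinates in which $\fq$ is generated by variables. Expand $g$ in the other variables. Among the homogeneous components of the coefficients there is a nonzero form $g_0$ of degree $\ord_\fq g$. It lies in $\fp^{j\mu_\fp}$ for each flat $\fp\subseteq\fq$ of height at most $h$. Apply Lemma~\ref{lem:pole} to $g_0/\prod_{i\in S(\fq)}f_i^{jb_i}$ with $E=je$. For the last assertion, take $\fq=\ideal{\calF}$, for which $\mu_\fq=a$.
\end{proof}

\begin{Proposition}\label{prop:linsymb}
The associated primes of $R/I$ are the flats $\fp$ with $\Ht\fp\le h\le\bb(\fp)$, and $I^{(m)}=G_m$.
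\end{Proposition}

\begin{proof}
Corollary~\ref{cor:ord} with $j=1$ and Lemma~\ref{lem:BTX} give $I=G_1$. So each associated prime is on the list. Conversely, let $\Ht\fp\le h\le\bb(\fp)$. Choose $0\le y\le\bb$ with $|y|=h$ such that the $f_i$ with $y_i>0$ generate $\fp$, and put $g=\prod_{i\in S(\fp)}f_i^{b_i-y_i}$. Then $\ord_\fp g=\mu_\fp-1$. For flats $\fq\subsetneq\fp$ we have $y(\fq)\le e$, and so $\ord_\fq g\ge\mu_\fq$. Hence $IR_\fp:g=\fp R_\fp$, and $\fp$ is associated.

Finally, \eqref{eq:power} and Lemma~\ref{lem:BTX} give $I^mR_\fp\cap R=\bigcap_{\fq\subseteq\fp}\fq^{m\mu_\fq}$. Intersecting over the associated primes yields $G_m$.
\end{proof}

If the span of $\calF$ has dimension at most $h$, this shows that $I^{(m)}=I^m$. In the rest of the paper the dimension is at least $h$. Then $h\le s$, and the big height of $I$ is $h$.

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(a)}]
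Take $m=1$ in \eqref{eq:not}. Then $r=\ell+\sigma$ and $r-\ceil{r/h}=\sigma-\kappa$. Let $g\in I^{(r)}$ be a nonzero form. If $\fq$ is a flat with $\mu_\fq>0$, then $(|S(\fq)|-h)_+\le\mu_\fq$. So Corollary~\ref{cor:ord} gives $\ord_\fq g\ge(r-\sigma)\mu_\fq=\ell\mu_\fq$. By \eqref{eq:power} and Lemma~\ref{lem:BTX}, we get $g\in I^\ell$. This ideal is generated in degree $\ell a$, while $\deg g\ge A(r)=\ell a+\tau$ by \eqref{eq:gap}. Hence $g\in\fm^\tau I^\ell$. The two special cases follow from $\tau\ge\sigma$.
\end{proof}

\subsection{Higher symbolic powers}

We shall prove the containment in Theorem~\ref{thm:B}(c), and the inequalities
\begin{equation}\label{eq:dem}
\alpha(I^{(m)})\le(m-1)\,\alpha(I^{(j)})/j+a\qquad(j\ge1).
\end{equation}
Each instance involves only finitely many ideals, built from the flats and $\fm$ by products and intersections, and is unaffected by field extension. In characteristic zero, spread these ideals out over a finitely generated $\ZZ$-subalgebra of $\KK$. By generic freeness, reduction modulo a suitable maximal ideal preserves the lattice of flats, the formation of these ideals and of their sums, and all their Hilbert functions. So we may assume that $\KK$ is perfect of characteristic $p>0$.

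For a power $q$ of $p$, each nonzero form $F$ has a unique expansion $F=\sum_\nu g_\nu^qx^\nu$ with $0\le\nu_i<q$. The nonzero $g_\nu$ are forms with $q\deg g_\nu+|\nu|=\deg F$. Moreover, $F$ lies in a Frobenius power $K^{[q]}$ if and only if all $g_\nu$ lie in $K$. Part (i) of the next lemma is the pigeonhole argument of Hochster and Huneke \cite{HoHu}. Part (ii) is the idea of H\`a and Sivakumar \cite{HS}; see \cite{DH,PS} for weighted and small characteristic versions of their theorem on points.

\begin{Lemma}\label{lem:frob}
Let $\fp$ be a flat and $t$ an integer with $\ord_\fp F\ge qt$.
\begin{enumerate}
\item[(i)] For every $\nu$, we have $\ord_\fp g_\nu\ge t-\Ht\fp+1$.
\item[(ii)] If $|\nu|$ is maximal subject to $g_\nu\ne0$, then $\ord_\fp g_\nu\ge t-\floor{|\nu|/q}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $\fp$ has $\Ht\fp$ generators, $\fp^{qt}\subseteq(\fp^{t-\Ht\fp+1})^{[q]}$. This gives (i). In (ii), the Hasse derivative $\partial^{(\nu)}$ is linear over $q$-th powers, so $\partial^{(\nu)}F=g_\nu^q$. It lowers $\ord_\fp$ by at most $|\nu|$.
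\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(b)}]
Let $g\in I^{(j)}$ be a nonzero form of least degree, and put $F=g^{\ceil{q(m-1)/j}}$. Choose $\nu$ as in Lemma~\ref{lem:frob}(ii), and let $i=\min(e,\floor{|\nu|/q})$. For each $\fp\in\Ass(R/I)$, the two parts of that lemma give $\ord_\fp g_\nu\ge(m-1)\mu_\fp-i$. Since $\ord_\fp Q=\mu_\fp+e$, we obtain
\[
\ord_\fp(Qg_\nu)\ge m\mu_\fp+e-i,\qquad N\le\deg(Qg_\nu)\le\frac{\deg F}{q}+N-i.
\]
Over a perfect field, an irreducible form has a nonzero partial derivative. Replacing one irreducible factor of a form by such a derivative lowers the degree by one, and lowers each $\ord_\fp$ by at most one. Doing this $e-i<N$ times to $Qg_\nu$ produces a nonzero element of $I^{(m)}$ of degree at most $\deg F/q+a$. Letting $q\to\infty$ proves \eqref{eq:dem}.

It follows, over any field, that $(m-1)\ah(I)\ge\alpha(I^{(m)})-a$. Corollary~\ref{cor:ord} gives $h\ah(I)\ge hw+s-h=a+ew$. The sum of these two inequalities is the second assertion.
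\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(c)}]
If $h=1$, then $I$ is principal and the claim is clear. So let $h\ge2$, and put $\theta=eh/(2h+2)$. Then $\theta\ge e/3$ and $\theta\ge(e-1)/2$. We claim that
\begin{equation}\label{eq:theta}
\Ht\fp-1\le\theta\mu_\fp\qquad\text{for all }\fp\in\Ass(R/I).
\end{equation}
As all $b_i\ge2$, we have $2\Ht\fp\le\mu_\fp+e$. So $\Ht\fp-1$ is at most $(e-1)/2$ if $\mu_\fp=1$, at most $e/2$ if $\mu_\fp=2$, and at most $e$ in any case. This proves \eqref{eq:theta}.

The hypothesis on $k$ and $\ell$ gives $\sigma\ge\ell e/2$, and hence $\sigma-\ell\theta\ge\sigma/(h+1)>0$. Thus $\lambda=(m+\theta)/r$ satisfies $\ell\lambda<1$. Let $g\in I^{(r)}$ be a nonzero form of degree $D$, and expand $F=g^{\ceil{\lambda q}}$ as above. By \eqref{eq:theta}, we have $\ord_\fp F\ge q(m\mu_\fp+\Ht\fp-1)$ at each associated prime. So Lemma~\ref{lem:frob}(i) shows that the ideal $W$ generated by the $g_\nu$ lies in $I^{(m)}$.

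For large $q$, the $g_\nu$ have degree at most $\lambda D$, and $\ell\ceil{\lambda q}\le q$. Then $g^q\in\ideal{F^\ell}\subseteq(W^\ell)^{[q]}$, so $g\in W^\ell$. Finally, $D\ge A(r)\ge rw$ and $w\ge s+1\ge h+1$. Hence $D$ exceeds the degrees of the generators of $W^\ell$ by at least
\[
D-\ell\lambda D=\frac Dr(\sigma-\ell\theta)\ge\frac{w\sigma}{h+1}\ge\sigma.
\]
Therefore $g\in\fm^\sigma(I^{(m)})^\ell$.
\end{proof}

\subsection{What fails without genericness}

\begin{Example}\label{ex:SCM}
Let $\calF=\{x_0,x_1,x_0+x_1,x_2,x_3,x_2+x_3\}\subset\KK[x_0,\dots,x_3]$, with all $b_i=1$ and $a=4$. Then $h=3$. By Proposition~\ref{prop:linsymb}, the top-dimensional part of $I^{(m)}$ is $\ideal{x_0,x_1}^m\cap\ideal{x_2,x_3}^m$. It defines a disconnected curve, so it is not Cohen--Macaulay. Hence no $I^{(m)}$ is sequentially Cohen--Macaulay.
\end{Example}

\begin{Example}\label{ex:decagon}
In $\mathbb P^2_\CC$, take the ten lines
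\[
L_\zeta=\zeta^{-1}x_0+x_1+\zeta x_2\qquad(\zeta^{10}=1).
\]
No three are concurrent, and none contains $P_0=(1:0:0)$ or $P_2=(0:0:1)$. Add four general lines through $P_0$ and four through $P_2$. The resulting $18$ lines have quadruple points at $P_0$ and $P_2$, and only double points elsewhere. Take all $b_i=1$ and $a=17$, so that $h=2$. By Proposition~\ref{prop:linsymb}, $I^{(m)}$ is defined by vanishing to order $m$ at the double points and to order $3m$ at $P_0$ and $P_2$. We show that
\[
I^{(7)}\not\subseteq(I^{(3)})^2.
\]
This contradicts the case $(k,\ell,m)=(1,2,3)$ of the containment in Theorem~\ref{thm:A}(b).

\emph{Step 1: an element of $I^{(7)}$.} Let $\phi=\sum_\zeta1/L_\zeta$. In the chart $x_0=1$, the coefficient of $x_1^ix_2^j$ in $\phi$ is a multiple of $\sum_\zeta\zeta^{1+i+2j}$, which vanishes for $i+j\le4$. So $\phi$ has order at least $5$ at $P_0$, and by symmetry at $P_2$. The form $Q^4\phi$ has degree $71$. Its order is at least $7$ at each double point and at least $21$ at $P_0$ and $P_2$. Thus $Q^4\phi\in I^{(7)}$.

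\emph{Step 2: low degree elements of $I^{(3)}$.} Let $g\in I^{(3)}$ be a nonzero form of degree at most $36$. On each of the $18$ lines, the prescribed orders add up to $3\cdot17>36$. So $Q$ divides $g$. The quotient $g/Q$ vanishes at the double points and has order at least $5$ at $P_0$ and $P_2$. Hence it lies in $I$, and we can write $g/Q=\sum_i\lambda_iQ/f_i$. In particular $\deg g\ge35$, and the $\lambda_i$ have degree at most $1$.

Suppose that $f_i$ passes through $P_0$ or $P_2$. On that line, $g/Q$ restricts to $\lambda_iQ/f_i$, and $Q/f_i$ has order exactly $3$ at the quadruple point. So the restriction of $\lambda_i$ has order at least $2$ there, and $f_i$ divides $\lambda_i$. Reducing the remaining $\lambda_i$ modulo $L_\zeta$, we find that $g/Q^2$ has the form
\[
\psi=\sum_\zeta\frac{c_\zeta}{L_\zeta}\quad(\deg g=35),\qquad
\psi'=\gamma+\sum_\zeta\frac{\xi_\zeta x_0+\eta_\zeta x_2}{L_\zeta}\quad(\deg g=36),
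\]
with constant coefficients. Also, $g/Q^2$ vanishes at $P_0$ and $P_2$. This means that
\begin{equation}\label{eq:van}
\sum c_\zeta\zeta=\sum c_\zeta\zeta^{-1}=0,\qquad \sum\xi_\zeta\zeta=\sum\eta_\zeta\zeta^{-1}=-\gamma.
\end{equation}

\emph{Step 3: the obstruction.} Set $x_1=1$ and work modulo $\ideal{x_0^2,x_2^2}$, where
\[
1/L_\zeta=1-\zeta^{-1}x_0-\zeta x_2+2x_0x_2.
\]
By \eqref{eq:van},
\[
\psi=\Big(\sum c_\zeta\Big)(1+2x_0x_2),\qquad
\psi'=\gamma(1+2x_0x_2)+\Big(\sum\xi_\zeta\Big)x_0+\Big(\sum\eta_\zeta\Big)x_2.
\]
So in every product $\psi\psi'$, the coefficient of $x_0x_2$ is four times the constant term. By Step 2, the forms $Q^4\psi\psi'$ span the degree $71$ part of $(I^{(3)})^2$. But $\phi=10(1+2x_0x_2)$. Hence $Q^4\phi\notin(I^{(3)})^2$.
\end{Example}

Example~\ref{ex:decagon} shows that the hypothesis $b_i\ge2$ cannot be dropped from Theorem~\ref{thm:B}(c). It has $k=1$, however, and so it leaves the case $k=h$ undecided.

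\begin{Question}\label{ques}
Does $I^{(\ell(h+m-1))}\subseteq\fm^{\ell(h-1)}(I^{(m)})^\ell$ hold for all fold product ideals of linear forms?
\end{Question}

By Theorems~\ref{thm:A} and~\ref{thm:B}, the answer is positive if $m=1$, if $\calF$ is $h$-generic, or if all $b_i\ge2$. The Demailly-like bound that it would imply holds in every case.

\end{document}
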